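# Embedding graphs into 2-complexes in time $2^{O(c\log c)}\,n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that decides whether a graph of size $n$ embeds into a two-dimensional simplicial complex with $c$ simplices in time $2^{O(c\log c)}n$. The best previous bounds were $2^{O(c^{18+\varepsilon})}n^2$, and $f(c)\,n$ for an unspecified function $f$. As a consequence, whether a graph can be drawn with at most $k$ crossings on a surface of Euler genus $g$ can be decided in time $2^{O((g+k)\log(g+k))}n$.

## 1. Introduction

The *embeddability problem* asks whether a graph $G$, with $n$ vertices and edges in total, embeds topologically into a 2-complex $X$ with $c$ simplices.

**Previous results.** Colin de Verdière, Magnard and Mohar [6] proved that the problem is NP-complete and solved it in time $f(c)n^{O(c)}$. Colin de Verdière and Magnard [5] obtained time $2^{O(c^{18+\varepsilon})}n^2$. Using [11, 17], they also obtained time $f(c)n$ with $f$ unspecified. To my knowledge these are still the best bounds; they are the ones used in [4].

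More is known in two special cases.

- Lokshtanov, Panolan, Saurabh, Sharma, Xue and Zehavi [15] decide whether the crossing number in the plane is at most $k$ in time $2^{O(k\log k)}n$. As noted in [4], their method does not apply to other surfaces.
- Mohar [17] embeds graphs in a fixed surface in linear time. An extended abstract of Kawarabayashi, Mohar and Reed [12] announces a singly exponential dependence on the genus; see [5] for its status.

We use none of these special-case algorithms.

**New results.**

**Theorem 1.** *The embeddability problem can be solved deterministically in time $2^{O(c\log c)}n$.*

**Corollary 2.** *Given a graph $G$ of size $n$, a closed surface of Euler genus $g$ and an integer $k$, each of the following can be done in time $2^{O((g+k)\log(g+k+2))}n$:*

1. *embed $G$ in the surface, or report that this is impossible (here $k=0$);*
2. *decide whether $G$ has a drawing on the surface with at most $k$ crossings;*
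3. *decide whether $G$ embeds in the surface after the deletion of at most $k$ edges.*

The Exponential Time Hypothesis (ETH) excludes time $2^{o(c)}n^{O(1)}$ (Section 7). Thus Theorem 1 is optimal in $n$ and, under ETH, optimal in $c$ up to the logarithm in the exponent.

**Method.** Suppose we have a *reference embedding* of $G$ of genus $O(c)$. We show that if $G$ embeds in $X$, it has an embedding that keeps all reference faces, except near $O(c)$ places and near very short noncontractible curves (Section 4). The places that matter can be guessed from polynomially many candidates. After the guess, the undetermined part of $G$ has treewidth $O(c)$ (Section 5), and a dynamic program with prescribed faces finishes the job (Section 3). The reference embedding is computed by a recursion that uses the same algorithm (Section 6).

The rearrangement in Lemma 5 and the redrawing in Lemma 8 adapt ideas of [5, Sections 4 and 8] and [13]. Section 6 combines Bodlaender's shrink-and-recurse scheme [1] with replacement arguments in the style of [3]. It uses a finite table that is independent of the input and whose size we do not make explicit.

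## 2. Conventions and tools

*Genus* means Euler genus, summed over components. Embeddings are piecewise linear, which for graphs is no restriction. We work in the RAM model and use standard surface topology freely [18]. We also use the following results.

- **(T1)** In time $2^{O(w)}n$ one can find a tree decomposition of width $O(w)$ or conclude that the treewidth exceeds $w$ [2].
- **(T2)** A planar graph with no subdivided wall of height $q$ has treewidth $O(q)$ [20].
- **(T3)** If $H$ is connected and cellularly embedded with genus $g$, its dual satisfies $\operatorname{tw}(H^*)\le \operatorname{tw}(H)+g+1$ [16].
- **(T4)** After linear-time preprocessing of a cellularly embedded graph, the contractibility of a closed walk can be tested in time linear in its length [14].
- **(T5)** An $n$-vertex graph of genus $g$ can be made planar by deleting $O(\sqrt{gn})$ vertices [8].
- **(T6)** For every $q$ there is $\sigma$ with the following property. If a planar graph has at most $\nu$ disjoint subdivided walls of height $q$, then some set of at most $\sigma\nu$ vertices meets all such walls [10].
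- **(T7)** For each $t$, graphs with $t$ distinct labelled roots are well-quasi-ordered by rooted minors, where the branch set of each root must contain the corresponding root [19].
- **(T8)** If an edge of $X$ lies in three triangles, every graph embeds in $X$. Otherwise every graph that embeds in $X$ has genus at most $10c$. For graphs of treewidth $w$, embeddability can be decided in time $(c+w)^{O(c+w)}n$ [5].

**Ribbon graphs.** An edge has four *flags*, each a choice of an end and a side. A *ribbon structure* is a perfect matching of the flags that arranges the half-edges at each vertex in a single cycle. Its pairs are called *links*. This is the usual encoding of a cellular embedding, with one closed surface for each component and one link for each corner of a face.

The *flag graph* consists of the links and, for each edge, the 4-cycle joining flags that differ only in end or only in side. Vertices and faces correspond to cycles of the flag graph, and orientations to its proper 2-colourings.

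To *cut* a ribbon graph at a vertex, partition the half-edges there into intervals of the cyclic order. Give each interval its own copy of the vertex, called a *tip*. Neither cutting nor taking subgraphs increases the genus.

Cut a ribbon graph at $b$ vertices, and call the resulting components *fragments*. Thicken a fragment to a surface with its tips on the boundary, and cap every boundary circle that has no tip. The result is the fragment's *tipped surface* $Y$. The tips divide $\partial Y$ into *arcs*. In the original closed surface, the tipped surfaces meet only at the $b$ vertices. Their complement consists of open discs, the *gaps*.

**Lemma 3.** *Suppose the ribbon graph has genus at most $g$. Let $a(Y)$ be at most the number of arcs of $Y$ that do not bound a gap on their own. Then*
$$\sum_Y\bigl(a(Y)/2-\chi(Y)\bigr)\le b+g .$$

*Proof.* If there are $k$ arcs and $p$ gaps, the closed surface has Euler characteristic $\sum\chi(Y)-k+b+p\ge -g$. A gap with $j$ arcs contributes $j-1$ to $k-p$, and $j-1\ge j/2$ when $j\ge2$. ∎

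## 3. Dynamic programming with prescribed faces

### 3.1 Setting

The following conventions hold in Sections 3–5.

No edge of $X$ lies in three triangles. We subdivide each edge that lies in no triangle into three *segments*, and let $c$ be the new number of simplices.

Gluing the triangles only along their common edges gives a compact surface $S$. The vertices of $S$ and the ends of the segments are the *marks*; there are at most $3c$. The complex $X$ is obtained from the disjoint union of $S$ and the segments by identifying the marks over each vertex. We ignore isolated vertices of $X$, which the graphs considered below cannot use.

Cap each boundary circle of $S$ with a disc. In that disc draw a *star* joining a new centre to the marks of the circle. The resulting closed surface $\hat S$ has genus at most $|E(X)|$, so
$$|V(X)|+\operatorname{genus}(\hat S)\le c. \tag{1}$$
Fix an orientation of each orientable component of $\hat S$.

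The graph $G$ is simple and has a cellular *reference embedding* in a closed surface $\Sigma$ of genus $g$. The surface $\Sigma$ may be disconnected, but no component is a sphere. In particular, every component of $G$ contains a cycle.

For a set $P$ of reference faces, let $G_P\subseteq\Sigma$ be the union of $G$ and the faces in $P$, with a small open disc removed from the interior of each of these faces. Thus $G_P$ is $G$ with a *collar* along each face of $P$. Its homeomorphism type does not depend on the choice of discs.

### 3.2 Schemes

Subdivide every edge of $G$ with $c$ new vertices. A *scheme* consists of the following data.

- An injective partial map $\lambda:V(G)\to V(X)$.
- A *site* for each half-edge at each vertex $v$. The site is $v$ if $\lambda(v)$ is undefined, and otherwise a mark over $\lambda(v)$. Attaching the half-edges to their sites and adding the stars gives a graph $\tilde G$.
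- A *colour* for each edge of $\tilde G$, which is a segment or a component of $\hat S$. All edges at a vertex of $\tilde G$ have the same colour. At a mark, this is the segment or component containing the mark.
- A ribbon structure on $\tilde G$ containing the *prescribed links*. These are the reference links of the faces in $P$ and the links at the star centres in $\hat S$.

A scheme is *valid* if each colour satisfies the appropriate condition below.

1. For a segment, the edges of that colour form a path between its two marks, or there are none. None of them borders a face of $P$.
2. For an orientable component of genus $h$, the ribbon graph of that colour has genus at most $h$. It has an orientation that agrees with the fixed one at all star centres.
3. For a nonorientable component of genus $h$, the ribbon graph of that colour has genus at most $h$, and less than $h$ if it is orientable.

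By the classification of surfaces, conditions 2 and 3 say exactly that the ribbon structure is induced by some embedding in that component. In case 2, this embedding has the original clockwise order at each star centre.

**Lemma 4.** *$G_P$ embeds in $X$ if and only if there is a valid scheme.*

*Proof.* Take an embedding, and push it off $\partial S$ except at marks. Every component of $G$ has a cycle. So an original edge of $X$ lying in no triangle is either fully covered, or meets the image only in intervals at its ends. By stretching these intervals, we may assume that each segment is fully covered or has unused interior.

Place the subdivision vertices so that no edge passes through a vertex of $X$. Shrink the collars so that they contain no vertex of $X$ outside the image of $G$. The embedding now defines $\lambda$, sites, colours and a ribbon structure. The collars force the prescribed links, so this is a valid scheme.

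Conversely, take a valid scheme and embed each colour class in its segment or surface. Disjoint discs in a connected surface can be carried to any other family of equally many disjoint discs by a homeomorphism, subject only to matching orientations in the orientable case. So we may assume that stars and used marks are in their original positions, and that unused marks are avoided.

Push $G$ off the caps, which are thin neighbourhoods of the stars tapering at the marks. Each face of $P$ is a face of the ribbon structure, so its collar can be drawn. Since $\lambda$ is injective, identifying the marks gives an embedding in $X$. ∎

### 3.3 The dynamic program

Let $L(G)$ be the graph on $V(G)\cup E(G)$ in which each edge of $G$ is adjacent to its ends and to the edges consecutive with it in the reference rotations. Suppose that, before the subdivision, $\operatorname{tw}(L(G))\le w$ with $w\ge1$.

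Using (T1), we obtain a rooted binary tree with leaf set $E(G)$ such that every *cluster* $F$ (the set of leaves below a node) has the following property:

> $F$ has $O(w)$ *boundary vertices*, meaning vertices incident with edges both inside and outside $F$. Only $O(w)$ reference links join $F$ to its complement.

To see this, attach each edge of $G$ to a bag containing it and make the tree binary. A boundary vertex lies in the separating bag or is an end of an edge in that bag. A link leaving $F$ involves an edge in that bag. The property survives subdivision if each leaf is replaced by a binary tree whose clusters are subpaths.

For a scheme, let $\ell(F)$ be the number of its links that join $F$ to $E(\tilde G)\setminus F$. We call these links *crossing*.

**Lemma 5.** *If there is a valid scheme, there is one with $\ell(F)=O(w+c)$ for every cluster $F$.*

*Proof.* Choose a valid scheme minimizing $\sum_F\ell(F)$, and fix $F$. Crossing links occur only at boundary vertices and marks, hence at $b=O(w+c)$ sites. Cut these sites at exactly the crossing links. This creates $\ell(F)$ tips, and each fragment lies entirely inside or entirely outside $F$.

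Call a fragment *small* if its tipped surface is a disc with one or two tips. Call it *movable* if, in addition, it contains no star edge and none of its crossing links is prescribed. Only $O(w+c)$ small fragments are not movable.

Suppose two movable fragments lie on the same side of $F$, have equally many tips, and have them at the same sites. Their colour is not a segment, because sites of a segment have degree at most two. In an embedding that induces the scheme, erase the first fragment and redraw its disc alongside an arc of the second. The result is a valid scheme.

This operation breaks only crossing links and creates a noncrossing one, so $\ell(F)$ decreases. For any other cluster $F'$, either $F'$ or its complement lies entirely on one side of $F$. All links inside that set survive, so $\ell(F')$ does not increase. This contradicts minimality.

The pairs of distinct sites joined by small fragments form a simple graph of genus at most $c$ on $b$ vertices. There are therefore $O(b+c)$ such pairs. Hence the number $m$ of small fragments is $O(w+c)$.

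Apply Lemma 3 to the components that were cut. Consecutive arcs of a gap lie on opposite sides of $F$, so we may take $a(Y)$ to be the number of tips. A small fragment contributes at least $-1/2$, and any other contributes at least $a(Y)/6$. Thus
$$(\ell(F)-2m)/6-m/2\le b+c .$$
This gives the claim. ∎

**Proposition 6.** *If $\operatorname{tw}(L(G))\le w$, then in time $(w+c)^{O(w+c)}n$ one can find a valid scheme or conclude that none exists.*

*Proof.* A *partial scheme* on a cluster $F$ specifies $\lambda$ on the ends of its edges, the sites, the colours, and all links within $F$. Its unlinked flags are *open*. Marks and boundary vertices are *active*. We require that open flags lie at active sites, that all conditions at inactive sites hold, and that prescribed links within $F$ are present. By Lemma 5, it suffices to allow $\ell_0=O(w+c)$ open flags.

Call a component, vertex cycle or face cycle of the partial flag graph *complete* if it has no open flag. For each colour $j$, put
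$$\delta_j=2\,\#\text{complete components}-\#\text{complete vertex cycles}+\#\text{edges}-\#\text{complete faces}.$$
For a full scheme, $\delta_j$ is the genus of colour $j$. For a restriction of a valid scheme, closing each interval of half-edges on itself gives a ribbon graph of genus between $0$ and $c$. So we may discard partial schemes with $|\delta_j|>c+2\ell_0$.

Number the open flags. The *signature* of a partial scheme records:

- the image of $\lambda$, and its values on boundary vertices;
- for each active site, its colour, its degree capped at three, and whether its half-edges already form a complete cycle;
- for each open flag, its site, and its identity if it belongs to one of the $O(w)$ prescribed links leaving $F$;
- the two pairings of the open flags given by the incomplete vertex cycles and the incomplete face cycles;
- the partition of the open flags by components of the flag graph, with the bipartition for each bipartite component;
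- for each colour $j$, the value $\delta_j$, whether its flag graph has an odd cycle, and its number of complete components capped at two.

There are $(w+c)^{O(w+c)}$ signatures. At a leaf, we enumerate the realizable ones directly.

At an internal node, we try every pair of child signatures and every matching between their open flags. We check that:

- the two maps $\lambda$ agree on common vertices and combine injectively;
- colours agree at common sites;
- linked flags have the same site, and the prescribed links between the children are present;
- no site has a complete cycle together with further half-edges;
- every site that becomes inactive has a complete cycle, of degree two if its colour is a segment.

These checks and the new signature depend only on the two signatures and the matching.

At the root, we add the $O(c)$ star edges in every possible way. The signature then determines whether the result is a valid scheme. There are $O(cn)$ nodes, and back-pointers recover a scheme. ∎

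### 3.4 Discarding the interior of the prescribed region

Let $T$ be the graph of the second barycentric subdivision of the reference embedding. It triangulates $\Sigma$ and has size $O(n)$. We call its vertices *nodes*. Distances and balls $B(x,r)$ are taken in $T$.

Each reference face $f$ has a centre $x_f$, and every node of the closed face is within distance 2 of $x_f$. For $I\subseteq V(T)$, let $P(I)$ be the set of faces whose centres are within distance 3 of $I$.

**Proposition 7.** *Let $w=\operatorname{tw}(T-I)+g+c$. In time $w^{O(w)}n$ one can correctly report either that $G$ embeds in $X$, or that $G_{P(I)}$ does not. In the first case, if $X$ is a closed surface, one also obtains the ribbon structure of an embedding of $G$ in $X$.*

*Proof.* Write $P=P(I)$. Take a maximal forest in the subgraph of the dual induced by $P$, and delete the corresponding edges of $G$. The resulting graph $G'$ is cellularly embedded in $\Sigma$, and the faces of $P$ merge into a set $P'$ of faces.

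By choosing the removed discs large, we get $G'_{P'}\subseteq G_P$. By choosing them small, we get $G\subseteq G'_{P'}$. So it suffices to apply Proposition 6 to $(G',P')$. The deleted edges can then be restored inside the faces of $P'$. It remains to bound $\operatorname{tw}(L(G'))$.

Let $G^-$ consist of the edges that border a face outside $P$. No node of $I$ is within distance 1 of $G^-$. The neighbours in $T$ of a vertex of $G$ form a cycle that meets its edges in rotation order, and these cycles are pairwise disjoint. Hence $L(G^-)$ is a minor of $T-I$.

Every edge of $G'$ outside $G^-$ has the same face on both sides. So all face boundaries of $G'$, taken modulo 2, lie in the cycle space of $G^-$. They span a subspace of codimension $g$ in the cycle space of $G'$. Therefore we can delete at most $g$ edges outside $G^-$ to obtain a graph $G''$ in which all remaining edges outside $G^-$ are bridges.

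Each such bridge separates $L(G'')$ at a single vertex. Inserting pendant edges in a corner $e,v,e'$ changes $L(G^-)$ into a subgraph of its clique-sum with a wheel along $\{e,v,e'\}$. A vertex incident only with bridges also contributes a wheel. Wheels have treewidth at most 3, so
$$\operatorname{tw}(L(G'))\le \operatorname{tw}(L(G''))+g\le\max\{\operatorname{tw}(T-I),3\}+g .$$
This is $O(w)$, as required. ∎

## 4. Most reference faces can be kept

**Lemma 8 (redrawing).** *Let $D\subset\operatorname{int}D'$ be closed discs with boundaries $C$ and $C'$. Let $K\subseteq D'$ be a compact connected polyhedron that contains $C\cup C'$ but not all of $D$. Let $M$ be the component of $K\setminus C$ containing $C'$.*

*Suppose $\psi$ embeds $C\cup M$ in a polyhedron so that $\psi(C)$ is the core of an annular neighbourhood and $\psi(M)$ approaches it from one side only. Then $\psi$ extends to $K$, with the new part arbitrarily close to $\psi(C)$.*

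*Proof.* The set $K\cap D$ lies in $D$ minus a small open disc, which is an annulus. Embed this annulus along the free side of $\psi(C)$.

Let $\Omega$ be a component of $D'\setminus(D\cup M)$ that meets $K$. Since $D\cup M$ is connected, $\Omega$ is an open disc. Since $K$ is connected, the boundary walk of $\Omega$ meets $C$.

The walk meets $C$ in just one stretch, either a single corner or an arc. Otherwise, join two different stretches through $\Omega$ and close the curve through $D$. This curve avoids $M$ and has points of $M$ on both sides, contradicting the connectivity of $M$.

The closure of $K\cap\Omega$ avoids $M$. So $K\cap\Omega$ lies in a disc $\Delta$ that meets the boundary of $\Omega$ only along this stretch; the two ends of the stretch may coincide. We extend $\psi$ over these discs one at a time.

If the stretch is an arc, no part of $M$ attaches to its interior. Draw $\Delta$ as a thin lens along its image, on the side opposite the annulus.

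If the stretch is a corner at a point $a$, the subset of $D'$ embedded so far is not a neighbourhood of $a$. Its intersection with a small circle around $a$ is then a proper subset of that circle. So its image is not a neighbourhood of $\psi(a)$ either, and we draw $\Delta$ in a free sector there. ∎

For the rest of this section, suppose that $G$ embeds in $X$. Fix an inclusion-maximal set $P$ of faces such that $G_P$ embeds in $X$. Fix an embedding $\psi$ of $G_P$ that meets $\partial S$ only at marks.

A *guard* is a pair $(C,C')$ of cycles of $G$ bounding discs $D\subset\operatorname{int}D'$ in $\Sigma$, where $D$ contains a face outside $P$.

**Lemma 9.** *There is no family of $2c+1$ guards $(C_i,C_i')$ whose cycles are all pairwise disjoint and in which no $C'_j$ separates $C_i$ from $C_i'$ for $j\neq i$.*

*Proof.* Suppose there is such a family. As $\Sigma$ has no sphere component, any two discs $D'_i$ are nested or disjoint. So they form a forest under inclusion. Let $K_i$ be $G_P\cap D'_i$ minus the interiors of the children of $D_i'$. By hypothesis these children avoid $C_i$.

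Let $M_i$ be the component of $(G_P\cap D'_i)\setminus C_i$ containing $C_i'$. A path that leaves $D'_i$ or enters a child can be rerouted along the corresponding boundary cycle. Hence $K_i$ and $M_i\cap K_i$ are connected.

At least $c+1$ of the discs have depths of the same parity, and their sets $K_i$ are pairwise disjoint. An image $\psi(K_i)$ that avoids $V(X)$ lies in the interior of $S$, because it is connected and contains a cycle. By (1), one of these images avoids $V(X)$ and has a regular neighbourhood of genus zero.

In that neighbourhood $\psi(C_i)$ is separating. The connected set $\psi(M_i\cap K_i)$ therefore lies on one side of it. So $\psi(M_i)$ approaches $\psi(C_i)$ from one side only.

Let $P'$ be $P$ together with all faces in $D_i$. Keep $\psi$ on $C_i\cup M_i$ and outside $D'_i$, and apply Lemma 8 to $K=G_{P'}\cap D_i'$. This embeds $G_{P'}$ in $X$, contradicting the maximality of $P$. ∎

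A node $x$ is *$r$-flat* if every cycle of $T[B(x,r)]$ is contractible in $\Sigma$.

**Lemma 10.** *If $x_f$ is $(4k+2)$-flat, then $G$ has disjoint cycles $C_0,\dots,C_k$ bounding nested discs that contain $f$. They lie in a connected subcomplex whose nodes belong to $B(x_f,4k+2)$.*

*Proof.* Let $U_0$ be the closure of $f$, and let $U_{i+1}$ be the union of the closed faces meeting $U_i$. The nodes of $U_i$ lie in $B(x_f,4i+2)$, so every loop in $U_k$ is contractible.

Each boundary circle of a regular neighbourhood of $U_k$ therefore bounds a disc. One of these discs contains $U_k$, since otherwise that component of $\Sigma$ would be simply connected. So we may regard $U_k$ as a subset of the plane.

Each $U_i$ is the closure of a connected open set, namely $f$ or the union of the open cells incident with vertices of $U_{i-1}$. Thus $U_i$ has no cut point, and its outer boundary is a cycle $C_i$ of $G$. Since $U_i\subset\operatorname{int}U_{i+1}$, these cycles are disjoint and nested. ∎

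Call a node *bad* if it is within distance 3 of the centre of a face outside $P$. Put $R=16c+9$.

**Proposition 11.** *(a) No bad node is $R$-flat. (b) There are no $2c+1$ bad 9-flat nodes at pairwise distance greater than 18.*

*Proof.* (a) Otherwise some face outside $P$ has a $(16c+6)$-flat centre. Lemma 10 gives $4c+2$ nested cycles around it. Pairing them consecutively contradicts Lemma 9.

(b) Each such node $x$ is within distance 3 of the 6-flat centre of a face outside $P$. Lemma 10 with $k=1$ gives a guard inside a connected subcomplex with nodes in $B(x,9)$. These subcomplexes are pairwise disjoint, which again contradicts Lemma 9. ∎

## 5. The algorithm, given a reference embedding

In each component of $\Sigma$, take a breadth-first tree of $T$ and its tree–cotree system of loops [9]. In linear time this gives a subgraph $\Lambda$ of $T$ whose complement in $\Sigma$ is a union of open discs. The nodes of $\Lambda$ are covered by $2g$ shortest paths.

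**Lemma 12.** *Given $r\ge1$, in time $O(gr^2n)$ one can compute a set $I_r$ of nodes and a family $\Gamma_r$ of $O(g)$ disjoint cycles of $T$, each of length at most $4r+1$, such that:*

1. *every node in $I_r$ is $r$-flat, and no node outside $I_r$ is $5r$-flat;*
2. *in each component of $\Sigma\setminus\Gamma_r$ that is not an open annulus, every node belongs to $I_r$ or is within distance $3r$ of $\Gamma_r$.*

*Proof.* Start with $\Gamma=\emptyset$ and process the nodes $x$ of $\Lambda$ in turn. Compute $B(x,2r)$ with a breadth-first tree. If the ball avoids $\Gamma$ and has a noncontractible fundamental cycle, add one such cycle to $\Gamma$.

A node is within distance $2r$ of at most $4r+1$ nodes of any shortest path, so it lies in $O(gr)$ of these balls. With (T4), this gives the running time.

Let $I_r$ be the set of nodes at distance more than $3r$ from $\Gamma$. A node outside $I_r$ has a whole cycle of $\Gamma$ within distance $5r$, so it is not $5r$-flat.

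Now let $y\in I_r$. If $B(y,r)$ avoids $\Lambda$, it lies in a disc. Otherwise it contains some $x\in V(\Lambda)$, and
$$B(y,r)\subseteq B(x,2r)\subseteq B(y,3r).$$
The last ball avoids $\Gamma$, so $x$ was found to be $2r$-flat. In both cases $y$ is $r$-flat. This proves property 1.

Cut $\Sigma$ along $\Gamma$. Let $\Gamma_r$ consist of the one-sided cycles of $\Gamma$, the cycles bordering a piece that is not an annulus, and one cycle from each component of $\Sigma$ that has any. This takes linear time.

There are at most $g$ one-sided cycles, at most $g$ Möbius pieces and at most $g$ components of $\Sigma$. A disc piece can border only a one-sided cycle, so there are at most $g$ disc pieces. The pieces with $\chi<0$ therefore satisfy $\sum|\chi|\le2g$, and each has at most $3|\chi|$ boundary circles. Thus $|\Gamma_r|=O(g)$.

A component of $\Sigma\setminus\Gamma_r$ that contains a cycle of $\Gamma$ is a chain of annuli, hence an open annulus. From any other component, a path to $\Gamma$ must first meet $\Gamma_r$. This proves property 2. ∎

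**Lemma 13.** *Let $H\subseteq T$ lie in an open disc or an open annulus of $\Sigma$. If no node of $H$ is $r$-flat, where $r\geq 1$, then $\operatorname{tw}(H)=O(r)$.*

*Proof.* View the region as a sphere with at most two punctures. If $\operatorname{tw}(H)$ exceeds a suitable multiple of $r$, then (T2) gives a wall with three disjoint subwalls, each having $r+2$ disjoint nested cycles.

The wall has a unique embedding in the sphere. So the bricks of one of the subwalls avoid both punctures and form a disc in $\Sigma$. A node on its innermost cycle has its $r$-ball inside this disc. That node is $r$-flat, a contradiction. ∎

**Lemma 14.** *Let $H$ be embedded in $\Sigma$, not necessarily cellularly. If every vertex of $W\subseteq V(H)$ is incident with one of $k$ given faces, then*
$$\operatorname{tw}(H)\le\operatorname{tw}(H-W)+O(k+g).$$

*Proof.* We may assume that $H$ is connected. By Euler's formula, any $k$ faces of a connected graph in a surface of genus at most $g$ have at most $k+g$ boundary walks. Pass to the cellular embedding given by the ribbon structure of $H$. There, $W$ is covered by a set $F$ of at most $k+g$ faces.

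Let $J$ be a component of $H^*-F$ of maximum treewidth. By (T3),
$$\operatorname{tw}(H)\le\operatorname{tw}(J)+|F|+g+1 .$$
If $H^*-F$ has no edge, we are done. Otherwise let $J^*$ be the dual of $J$ in its own cellular embedding. Then $\operatorname{tw}(J)\le\operatorname{tw}(J^*)+g+1$.

Every edge of $H^*$ that meets $J$ but is not in $J$ leads to $F$. So a face of $J$ either contains a vertex of $F$, or is a face of $H^*$ corresponding to a vertex of $H-W$. The faces of the first kind have at most $|F|+g$ boundary walks. Deleting the corresponding vertices from $J^*$ leaves a subgraph of $H-W$. ∎

**Theorem 15.** *Let no edge of $X$ lie in three triangles, and let $X$ contain a triangle. Given any graph $G$ with a ribbon structure of genus $g$, one can decide whether $G$ embeds in $X$ in time $(c+g)^{O(c+g)}n$. If $X$ is a closed surface, one also obtains the ribbon structure of an embedding when one exists.*

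*Proof.* Set aside the components of $G$ whose ribbon structure has genus zero. They can be added to any embedding inside a free disc. Subdivide the remaining graph to make it simple. Unless it is empty, we are in the setting of Section 3.1.

Apply Lemma 12 with $r=R$ and with $r=9$. Define the set of candidates
$$Q=V(\Gamma_R)\cup\bigl(V(\Lambda)\cap B(\Gamma_R,3R)\bigr).$$
The $3R$-neighbourhood of a cycle of $\Gamma_R$ has diameter $O(R)$, so it meets each shortest path in $O(R)$ nodes. Hence $|Q|=O(g^2c)$.

For every $Z\subseteq Q$ with $|Z|\le2c$, run Proposition 7 on
$$I(Z)=I_R\cup\bigl((Q\cap I_9)\setminus B(Z,18)\bigr).$$
Accept if some run reports that $G$ embeds. There are $(c+g)^{O(c)}$ runs.

*Correctness.* Acceptance is always correct. Suppose $G$ embeds, and take $P$ as in Section 4. Let $Z$ be a maximal set of bad nodes of $Q\cap I_9$ at pairwise distance greater than 18. By Proposition 11, $|Z|\le2c$ and $I(Z)$ contains no bad node. So $P(I(Z))\subseteq P$, and this run accepts.

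*Running time.* It suffices to show that $H=T-I(Z)$ has treewidth $O(c+g)$ for every $Z$. Put $Z'=Z\cup V(\Gamma_9)$, so that $|Z'|=O(c+g)$. Let $H_j=H-B(Z',j)$.

Clearly $\operatorname{tw}(H)\le\operatorname{tw}(H_0)+|Z'|$. Each node of $H_j$ outside $H_{j+1}$ is incident with a face of $H_j$ containing a node of $Z'$: follow a shortest path to $Z'$. Applying Lemma 14 for $j=0,\dots,26$ gives
$$\operatorname{tw}(H)\le\operatorname{tw}(H_{27})+O(c+g).$$

We claim that each component $H'$ of $H_{27}$ lies in an open annulus or disc. Suppose it lies in no open annulus.

1. The graph $H'$ avoids $B(\Gamma_9,27)$. By Lemma 12(2), all its nodes are in $I_9$.
2. It also avoids $B(Z,18)$ and $I(Z)$. So it avoids $Q$, and in particular $\Gamma_R$.
3. It avoids $I_R$. By Lemma 12(2), all its nodes are within distance $3R$ of $\Gamma_R$.
4. Since it avoids $Q$, it therefore avoids $\Lambda$. So it lies in a disc.

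This proves the claim. No node of $H'$ is $5R$-flat, so Lemma 13 gives $\operatorname{tw}(H')=O(R)=O(c)$. ∎

## 6. Computing the reference embedding

We shrink $G$ by a constant factor using replacements of constant size. In any embedding of genus at most $g$ of the smaller graph, all but $3g$ of the replacements can be undone. Theorem 15 repairs the others.

### 6.1 Reducible pieces

A *piece* is a simple connected graph $H$ with an independent set of labelled *roots*, such that its *interior* (the graph without the roots) is nonempty and connected. A connected vertex set $A$ of a simple graph defines a piece $H_A$. It has interior $A$, roots $N(A)$, and all edges with an end in $A$.

Give a piece a ribbon structure and cut every root into single half-edges. This produces a tipped surface $Y$ whose tips are labelled by roots. Let $a(Y)$ count the arcs whose ends have different labels. If there are $t$ roots, call $Y$ *tame* when it has genus zero and
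$$a(Y)/2-\chi(Y)\le t .$$

A piece with the same roots *fits* in $Y$ if it embeds in the space obtained by identifying equally labelled tips, with each root at its own point.

A piece $H$ is *reducible* if some piece $H'$ is a proper rooted minor of $H$ and $H$ fits in every tame tipped surface of $H'$.

**Lemma 16.** *Let $A_1,A_2,\dots$ be pairwise disjoint, pairwise nonadjacent connected sets in $G$, whose pieces are reducible and have size bounded by a constant. Let $G'$ be the minor obtained by replacing each $H_{A_i}$ by its smaller piece $H_i'$.*

*From a ribbon structure of genus at most $g$ on $G'$, one can compute in linear time a ribbon structure of genus at most $g$ on $G$ minus at most $3g$ of the sets $A_i$.*

*Proof.* Let $Y_i$ be the tipped surface induced on $H_i'$. The interiors of the pieces are disjoint, so at most $g$ of the $Y_i$ have positive genus.

Apply Lemma 3 to the union of the pieces that violate the tameness inequality. An arc with differently labelled ends cannot bound a gap alone. So the sum of $a(Y_i)/2-\chi(Y_i)-t_i$ over these pieces is at most $g$, where $t_i$ is the number of roots. Each term is at least $1/2$, so there are at most $2g$ such pieces.

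Delete the interiors of the at most $3g$ pieces that are not tame. In every other $Y_i$, draw $H_{A_i}$ and push the drawing off the caps. These drawings lie in thin neighbourhoods of the $H_i'$, and they meet each other and the rest of the graph only at roots.

Combinatorially, each replacement changes the interior and replaces each half-edge at a root by a possibly empty sequence of half-edges. It can be read from a finite table in constant time. ∎

**Lemma 17.** *For every $t$ there is $h(t)\geq 1$ such that every piece with at most $t$ roots and more than $h(t)$ vertices is reducible.*

*Proof.* Fix the set of root labels. If two distinct consecutive tips have the same label, forgetting one of them does not change which pieces fit: slide the edges ending there along the boundary to the other tip.

A tame surface has genus zero, at most $t+2$ boundary circles, and $a(Y)\le2t+4$. After forgetting tips as long as possible, it therefore belongs to a finite list, up to homeomorphisms preserving labels. Define the *type* of a piece to be the set of surfaces in this list in which it fits.

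Every piece fits in its own tipped surfaces. So if a piece $H'$ is a proper rooted minor of $H$ of the same type, then $H$ is reducible. The irreducible pieces of each type thus form an antichain, which is finite by (T7). ∎

**Lemma 18.** *There are absolute constants $s$ and $\varepsilon>0$ with the following property. Let $g\ge1$, and let $G$ be a simple graph of genus at most $g$ with $v\ge g/\varepsilon$ vertices. Let $W$ be a set of at most $\varepsilon v$ vertices that includes all vertices of degree at most two. Then there is a connected set $A$ avoiding $W$ such that $H_A$ is reducible and has at most $s$ edges.*

*Proof.* We first fix the constants. Choose $q$ so that a wall of height $q$ contains seven disjoint subwalls, each having a cycle that is disjoint from its perimeter and encloses an edge. Let $t_0$ and $\sigma$ be given for this $q$ by (T2) and (T6). Let $\kappa$ be the absolute positive integer in (2) below. Set
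$$t=4\kappa(t_0+2),\qquad m=t\,h(t),\qquad \delta=\frac1{4\sigma m},\qquad s=\lceil\max\{32m^2,\,80/\delta\}\rceil .$$

Let $B_0$ be a planarizing set from (T5). Choose $\varepsilon\le\min\{1/3,\delta/10\}$ small enough that $|B_0|+|W|+g\le v/(2m)$. Fix a cellular embedding of $G$ of genus at most $g$. Note that $|E(G)|\le3v+3g\le 4v$.

**Case 1: $G$ has at least $\delta v$ disjoint subdivided walls of height $q$.**

Take disjoint regular neighbourhoods of the walls and discard the at most $g$ that have positive genus. There remain $p\ge0.9\,\delta v\ge g$ walls. The boundary circles of each remaining neighbourhood correspond to the bricks and the perimeter of its wall.

Call such a circle *good* if it bounds a disc component of the complement of these $p$ neighbourhoods. A neighbourhood with $j$ circles has $\chi=2-j$. A complementary region with boundary has $\chi\le0$ unless it is a disc. Summing over the surface components that contain a wall gives
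$$-g\le 2p-\#\text{circles}+\#\text{good circles}.$$
So at most $3p$ circles are not good, and at least $p/2$ walls have at most six such circles.

In each of these walls, one of the seven subwalls has only good bricks. Its bricks form a closed disc $D'$, and the discs of distinct walls are disjoint. The vertices in $D'$ form a connected set $A$.

We have at least $0.45\,\delta v$ such sets. At most $0.1\,\delta v$ of them meet $W$, and at most $8v/s\le0.1\,\delta v$ have degree sum greater than $s$. Choose a set $A$ with neither defect.

Let $C$ be the inner cycle of its subwall and $e$ an edge of the subwall enclosed by $C$. Then $H'=H_A-e$ is a piece. Put $K=G\cap D'$ and define $M$ as in Lemma 8; thus $C\cup M\subseteq H'$.

In a tipped surface of $H'$ of genus zero, $C$ is separating, so $M$ lies on one side of it. Erase the rest of $K$ and apply Lemma 8. This redraws all of $K$, including $e$. Hence $H_A$ is reducible.

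**Case 2: there are fewer than $\delta v$ such walls.**

By (T6), at most $v/(4m)$ vertices meet all these walls in $G-B_0$. At most $v/(4m)$ vertices have degree above $32m$. Let $B_1$ consist of these two sets, $B_0$ and $W$. Then $|B_1|+g\le v/m$ and $\operatorname{tw}(G-B_1)\le t_0$.

In a rooted tree decomposition of $G-B_1$, repeatedly take a lowest subtree containing more than $m$ remaining vertices. Delete its top bag and set aside its other vertices. This extends $B_1$ to a set $B$ with
$$|B|+g\le(t_0+2)v/m ,$$
such that each component $A$ of $G-B$ has at most $m$ vertices. Each $H_A$ has at most $32m^2\le s$ edges. Suppose that none is reducible.

Consider a piece $H_A$ with at most two roots. Suppose it is planar after its roots (if there are two) are joined by an edge. Contracting its interior gives a star, whose tipped surface is a sphere or a disc with at most two tips, and $H_A$ fits there. The star is a proper minor, because vertices of $A$ have degree at least three. So $H_A$ would be reducible, and no such piece occurs. We now count components.

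- *At most one neighbour.* Each such piece contains a nonplanar block of $G$. Genus is additive over blocks, so there are at most $g$ of them.
- *Two neighbours.* Choose a root-to-root path through each such piece. These paths form an embedded loopless multigraph on at most $|B|$ vertices. By Euler's formula, all but $O(|B|+g)$ of its edges lie between two disc faces, each bounded by two distinct edges. The piece of such an edge lies in the closure of those two faces, so it is planar even with its roots joined. Hence there are $O(|B|+g)$ of these components.
- *At least three neighbours.* Contract each such component to a vertex. Euler's bound for simple bipartite graphs gives $\sum|N(A)|\le6(|B|+g)$ over these components.

Thus, for an absolute constant $\kappa$,
$$\sum_A\bigl(|N(A)|+1\bigr)\le\kappa(|B|+g)\le \frac{tv}{4m}. \tag{2}$$

By (2), the components with more than $t$ neighbours cover at most $v/4$ vertices. Those with at most $h(t)$ vertices also cover at most $v/4$. Moreover $|B|\le v/4$. So some component has at most $t$ neighbours and more than $h(t)$ vertices. This contradicts Lemma 17. ∎

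### 6.2 The recursion

Let $\mathbb N_g$ be the nonorientable surface of genus $g\ge1$. It has a triangulation of size $O(g)$.

**Theorem 19.** *In time $(g+1)^{O(g)}n$ one can find a ribbon structure on $G$ of genus at most $g$, or correctly report that $G$ does not embed in $\mathbb N_g$.*

*Proof.* Suppose we have a ribbon structure of genus at most $g$ on all but $O(g)$ edges of $G$. We can *repair* it by inserting the missing edges one at a time. An insertion raises the genus by at most two. After each one, Theorem 15 with $X=\mathbb N_g$ either restores genus at most $g$ or justifies rejection. The repair takes time $(g+1)^{O(g)}n$.

The algorithm first removes loops and parallel copies of edges, which can be restored without changing the genus. Let $v$ be the number of vertices. Reject if there are more than $3v+3g$ edges. Otherwise use the first case that applies.

1. If $v<g/\varepsilon$, start from the edgeless graph and repair.

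2. If more than $\varepsilon v/2$ vertices have degree at most two, choose an independent set containing a third of them. Suppress those of degree two and delete the others. Recurse, then restore them.

3. Otherwise, greedily choose a maximal family of pairwise disjoint, pairwise nonadjacent connected sets $A$ for which $H_A$ is reducible and has at most $s$ edges. Reject if the family has fewer than $\varepsilon v/(2s+2)$ members. Otherwise replace all these pieces, recurse, apply Lemma 16, and repair.

The rejection in case 3 is correct. Let $W$ contain the vertices of degree at most two and the closed neighbourhoods of the chosen sets. Then $|W|\le\varepsilon v$. If $G$ had genus at most $g$, Lemma 18 would contradict maximality. Every recursive call is on a minor of $G$, so its rejections are also correct for $G$.

The greedy choice takes linear time. Indeed, the candidate sets have at most $s+1$ vertices, all of degree at most $s$, so each vertex lies in boundedly many of them. Reducibility is read from a finite table.

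Each call makes at most one recursive call, on a graph whose size is smaller by an absolute constant factor. The running times therefore sum geometrically. ∎

## 7. Proofs of the main results

**Proof of Theorem 1.** If an edge of $X$ lies in three triangles, accept by (T8).

If $X$ has no triangle, every graph that embeds in it has treewidth at most $c$. So (T1) and the bounded-treewidth algorithm in (T8) suffice.

Otherwise, every graph that embeds in $X$ also embeds in $\mathbb N_{10c+1}$, by (T8). Run Theorem 19 with $g=10c+1$, and reject if it rejects. If it returns a ribbon structure, apply Theorem 15. The total time is $c^{O(c)}n$. ∎

**Proof of Corollary 2.** For part 1, let $X$ triangulate the surface. Theorem 15 returns the ribbon structure of an embedding.

For part 2, use the reduction of [6]. Remove $k$ open discs from the surface and attach two segments with interleaved ends to each new boundary circle. A graph embeds in this complex exactly when it has a drawing with at most $k$ crossings.

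For part 3, attach $k$ segments to the surface at $2k$ distinct points. If deleting at most $k$ edges makes $G$ embeddable in the surface, route those edges through the segments. Conversely, take an embedding in the complex. In the interior of each segment, choose a point that is not the image of a vertex, and delete the edge through it, if there is one. What remains in the segments consists of pendant paths and path components, which can be redrawn in the surface.

Each of these complexes has $O(g+k+1)$ simplices. ∎

**The lower bound.** Under ETH, Hamiltonian Cycle cannot be solved in time $2^{o(|V|+|E|)}$ [7, Chapter 14]. Given a simple graph $J$ with $k\ge3$ vertices, let $X$ be $J$ with a pendant edge at every vertex. Let $G$ be a $k$-cycle with a pendant edge at every vertex.

An embedding must send the $k$ vertices of degree three of $G$ to the $k$ vertices of $J$. So $G$ embeds in $X$ exactly when $J$ is Hamiltonian. Hence ETH excludes time $2^{o(c)}n^{O(1)}$. Whether the factor $\log c$ in Theorem 1 is necessary remains open.
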